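\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Optimal dispersive constraints on the pion form factor from error-affected phase and modulus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Taylor coefficients at zero momentum of the pion electromagnetic form factor are studied in the dispersive formalism which bounds an integral of the modulus squared above the inelastic threshold. Earlier treatments fix one phase function at a time, and use the elastic modulus through an integral or at a few points. We allow errors in both the phase and the modulus along a whole interval. For mean square errors we obtain the exact allowed domain, as an intersection of ellipsoids built from an elementary kernel. The known determinant bounds are limiting members of this family. For error bands of width $\varepsilon\to0$ we determine the allowed ranges, including their constants. They shrink like a power of $\varepsilon$, unlike the ranges given by any fixed number of points, and depend on the errors only through the logarithmic capacity of the error rectangle. The method also limits what can be gained by assuming that the form factor has no zeros.
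\end{abstract}

\section{Introduction}

The low energy expansion of the pion electromagnetic form factor fixes renormalization constants of chiral perturbation theory \cite{GaLe} and provides tests of lattice calculations. Its coefficients refer to $t=0$, while the most accurate information lies on the unitarity cut: the phase, given by $\pi\pi$ scattering through Watson's theorem, and the modulus, measured in $e^+e^-$ annihilation and $\tau$ decay.

The method of Meiman and Okubo \cite{MeOk} connects the two regions without a parametrization. Caprini \cite{Capr} combined it with the elastic phase and an integral of the elastic modulus, and found $0.25<c<7.57\ {\rm GeV}^{-4}$ for the curvature at fixed charge radius. She remarked that the error-affected values of the form factor along the elastic region should reduce the domain further, and left their inclusion open. The formalism was later extended to finitely many interior points \cite{Abba}. With data above the inelastic threshold it gave $3.75\lesssim c\lesssim3.98\ {\rm GeV}^{-4}$ \cite{ACI}, and with one spacelike and one timelike value at a time it gave $r_\pi=(0.657\pm0.003)$ fm \cite{ACDI,ACD}. In these works the inequalities are derived for an exact phase, which is afterwards varied among smooth curves. More recent determinations use parametrizations and exclude, or penalize, complex zeros \cite{RuSa,LeSt,HeNo}.

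In the present paper both the phase and the modulus carry errors along an interval, and these errors may have an arbitrary shape. The problem belongs to the theory of stable analytic continuation \cite{CiPo,Mill}. Extremal problems in Hardy spaces with data on an arc were studied in \cite{KrNu,BaLe}, and with a constraint on the imaginary part in \cite{JaLe}. Power laws for the error go back to Nevanlinna's two-constants theorem. Sharp versions for errors measured by a single norm are given in \cite{Akop,GrHo,BrGr}. We use the quadratic duality and the outer functions familiar from these works. What is new, to our knowledge, is the closed solution for unequal errors in the phase and the modulus, and the sharp law for error bands, in which a logarithmic capacity appears. The improvement concerns the inequalities obtained from a given input. We do not reanalyse the experimental data.

In Section 2 we recall the standard bounds and show what limits them. In Section 3 we solve the problem for errors of finite size and compare the result with these bounds. In Section 4 we find the exact behaviour of the allowed ranges for narrow error bands and discuss the role of the zeros. Section 5 contains our conclusions.

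\section{Review of the dispersive formalism}

\subsection{Definitions and notations}

The form factor $F(t)$ is analytic and of real type in the plane cut along $t\ge t_\pi=4m_\pi^2$. We write
\begin{equation}
F(t)=\sum_{n\ge0}c_nt^n,\qquad c_0=1,\quad c_1=r_\pi^2/6,\quad c_2=c,\quad c_3=d .
\end{equation}
Above the inelastic threshold $t_{in}$ we assume
\begin{equation}\label{L2}
\frac1\pi\int_{t_{in}}^\infty\rho(t)|F(t)|^2\,dt\le I .
\end{equation}
In \cite{Capr}, $\rho=(48\pi)^{-1}(t+Q^2)^{-2}(1-t_\pi/t)^{3/2}$, and $I$ is the derivative of the QCD polarization function minus the elastic contribution. In \cite{ACDI,ACD}, $\rho=1/t$ and $I$ is taken from data.

Let $k=\sqrt{t_{in}-t}$, with ${\rm Re}\,k>0$. For $t'<t_{in}<t$ we have $|k+\sqrt{t_{in}-t'}|^2=t-t'$. Both weights are therefore of the form $|R(k)|^2$, where $R$ is a positive constant times a product of real powers of factors $k+k_j$ with $k_j>0$. We consider any weight of this form.

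For a bounded real function $\eta$ on $(t_\pi,t_{in})$ we define
\begin{equation}\label{omnes}
O_\eta(t)=\exp\left[\frac{k(t)}{\pi}\int_{t_\pi}^{t_{in}}\frac{\eta(t')\,dt'}{k(t')(t'-t)}\right].
\end{equation}
It has phase $\eta$ on the upper edge of the elastic cut and modulus one above $t_{in}$. This is the ratio of the Omn\`es function and the associated outer function used in \cite{Capr}. We fix a reference phase $\delta$, Lipschitz continuous with $\delta(t_\pi)=0$, and put $O=O_\delta$. Then $|O|$ is continuous and positive on $[t_\pi,t_{in}]$.

\subsection{Standard bounds and their limitations}\label{standard}

If the elastic phase equals $\delta$, the ratio $F/O$ has no cut below $t_{in}$. In the variable $z=(\sqrt{t_{in}}-k)/(\sqrt{t_{in}}+k)$, its product with a known outer function is a function $g$ of the Hardy class $H^2$ of the disk, with $\|g\|^2\le I$. Any finite set $\xi$ of values and derivatives of $g$ at real points then satisfies
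\begin{equation}\label{old}
\xi^TG_0^{-1}\xi\le I ,
\end{equation}
where $G_0$ is the corresponding Gram matrix of the kernel $1/(1-zz')$. This is equivalent to the ellipses of \cite{Capr} and the determinants of \cite{Abba,ACDI,ACD}.

Let $g_0$ correspond to the true form factor, with $\|g_0\|^2=I_0<I$. Suppose that $g$ is known without error at $l$ points $z_j$, and let $B$ be the Blaschke product vanishing there. For every real polynomial $P$ with $\|P\|\le\sqrt I-\sqrt{I_0}$, the function
\begin{equation}\label{floor}
g_0+z^nB(z)P(z)
\end{equation}
satisfies (\ref{old}), takes the prescribed values and has the true $c_0,\dots,c_{n-1}$. The Taylor coefficients of $1/B$ are bounded uniformly as long as the points stay away from $t=0$. For fixed $l$, the domain allowed for $c_n,\dots,c_N$ therefore contains a fixed neighbourhood of the true values. This remains so for perfect data, and after intersecting over all such choices of the points.

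A second limitation appears when the phase is known only within a band. Take $\eta(t)=\pm b\,{\rm sign}(t-t_b)$ for $qe^{-L}<|t-t_b|<q$, and $\eta=0$ elsewhere. As $q\to0$, $O_\eta\to1$ near $t=0$, while $|O_\eta(t_b)|\to e^{\pm2bL/\pi}$ with $L$ arbitrary. Multiplication by $O_\eta$ leaves (\ref{L2}) unchanged and moves the phase by at most $b$. The information drawn from an isolated value $|F(t_b)|$ thus rests on the smoothness assumed for the phase error.

\section{Optimal bounds for errors of finite size}

\subsection{Mapping onto a strip}

Let the modulus be measured on $(t_1,t_{in})$, where $t_\pi\le t_1<t_{in}$. On this interval the phase is also uncertain. Below $t_1$ we take it equal to $\delta$ (modulo $\pi$, as in (\ref{old})), a restriction which is empty for $t_1=t_\pi$ and will be relaxed in Section 4. With $\Delta=t_{in}-t_1$, the transformation
\begin{equation}
t=t_1-\Delta\tan^2w
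\end{equation}
maps the strip $0<{\rm Re}\,w<\pi/2$ onto the plane cut along $t\ge t_1$. The side $w=iy$ gives the two edges of $(t_1,t_{in})$, the upper edge corresponding to $y<0$. The side $w=\pi/2+iy$ gives the inelastic cut. The origin corresponds to $w_0=\arcsin\sqrt{t_1/t_{in}}$, and $k=\sqrt\Delta/\cos w$.

We define
\begin{equation}
f=\phi F/O,\qquad \phi=\sqrt2\,\Delta^{-1/4}\,k\,(k+\sqrt\Delta)^{1/2}R(k).
\end{equation}
The function $\phi$ is outer, is positive for $t<t_{in}$, and satisfies $|\phi|^2=\rho\,|dt/dy|$ above $t_{in}$. The regularity always needed in this formalism is here the assumption that $f$ belongs to the Hardy space ${\cal H}$ of functions of real type in the strip. Equivalently,
\begin{equation}
f(w)=\int_{-\infty}^\infty A(\tau)e^{\tau w}d\tau
\end{equation}
with $A$ real and with finite norms
\begin{equation}
\begin{split}
\|f\|_0^2&=\frac1{2\pi}\int|f(iy)|^2dy=\int A^2d\tau,\\
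\|f\|_1^2&=\frac1{2\pi}\int|f(\pi/2+iy)|^2dy=\int A^2e^{\pi\tau}d\tau .
\end{split}
\end{equation}

The measured modulus defines an even function $m(y)=\phi|F|_{exp}/|O|$, which we write as $\int M(\tau)e^{i\tau y}d\tau$ with $M\in L^2$. We express the input as
\begin{equation}\label{input}
\|f\|_1^2\le I,\qquad\|{\rm Re}f-m\|_0\le\sigma_1,\qquad\|{\rm Im}f\|_0\le\sigma_2 .
\end{equation}
The first condition is (\ref{L2}). If the relative error of the modulus is at most $e(t)\le1$ and the phase error is at most $b(t)\le1$, the other two hold with $\sigma_1=\|m(e+b^2/2)\|_0$ and $\sigma_2=\|m(1+e)b\|_0$.

\subsection{Solution of the minimization problem}

Let $\xi_j=\ell_j(f)$ be finitely many distinct values and derivatives of $f$ at real points of the strip. They may include spacelike values, and the derivatives at $w_0$, which are related to the $c_n$ by a known triangular system. We shall find all the vectors $\xi$ compatible with (\ref{input}).

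For multipliers $\alpha,\beta>0$ consider
\begin{equation}
{\cal L}(f)=\|f\|_1^2+\alpha\|{\rm Re}f-m\|_0^2+\beta\|{\rm Im}f\|_0^2 .
\end{equation}
On the imaginary axis, ${\rm Re}f$ and $i\,{\rm Im}f$ are the Fourier transforms of the even and odd parts of $A$. The quadratic part of ${\cal L}$ is therefore $\int A\,TA\,d\tau$, where
\begin{equation}
TA(\tau)=\Big(e^{\pi\tau}+\frac{\alpha+\beta}2\Big)A(\tau)+\frac{\alpha-\beta}2A(-\tau).
\end{equation}
This operator couples only $\tau$ and $-\tau$, so it is a $2\times2$ matrix, with determinant
\begin{equation}
D=(\alpha+\beta)(\cosh\pi\tau+\cosh\pi\nu),\qquad\cosh\pi\nu=\frac{1+\alpha\beta}{\alpha+\beta}.
\end{equation}
Here $\nu$ is real, or imaginary with $|\nu|<1/2$. The inverse is
\begin{equation}
T^{-1}A(\tau)=\frac1D\Big[\Big(e^{-\pi\tau}+\frac{\alpha+\beta}2\Big)A(\tau)-\frac{\alpha-\beta}2A(-\tau)\Big].
\end{equation}
Completing the square gives ${\cal L}(f)=\mu+\int(A-A_*)T(A-A_*)\,d\tau$, with $A_*=\alpha T^{-1}M$. Since $M$ is even, the function $f_*$ with transform $A_*$ and the minimum $\mu$ are
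\begin{equation}\label{centre}
f_*(w)=\alpha\int\frac{\beta+e^{-\pi\tau}}{D}Me^{\tau w}d\tau,\qquad
\mu=\alpha\int\frac{1+\beta\cosh\pi\tau}{D}M^2d\tau .
\end{equation}

The reproducing kernel of the quadratic form is $K(w,w')=\int e^{\tau w}\,T^{-1}e^{\tau w'}d\tau$. To evaluate it we need
\begin{equation}
J(s)=\int\frac{e^{\tau s}\,d\tau}{\cosh\pi\tau+\cosh\pi\nu}=\frac{2\sinh\nu s}{\sinh\pi\nu\,\sin s},\qquad|{\rm Re}\,s|<\pi ,
\end{equation}
which follows by shifting the contour by $2i$ across the poles $\tau=i\pm\nu$. The case $\nu=0$ is understood as a limit. We obtain
\begin{equation}\label{kernel}
K(w,w')=\frac{J(w+w')}2+\frac{J(\pi-w-w')}{\alpha+\beta}+\frac{\beta-\alpha}{2(\alpha+\beta)}J(w-w').
\end{equation}
Let $G_{ij}$ be the result of applying $\ell_i$ and $\ell_j$ to the two arguments of $K$, and let $\xi_*=\ell(f_*)$. By orthogonal projection, the minimum of ${\cal L}$ at fixed $\xi$ is $\mu+(\xi-\xi_*)^TG^{-1}(\xi-\xi_*)$. Hence (\ref{input}) implies
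\begin{equation}\label{main1}
\boxed{\;(\xi-\xi_*)^TG^{-1}(\xi-\xi_*)\le I+\alpha\sigma_1^2+\beta\sigma_2^2-\mu\;}
\end{equation}
for all $\alpha,\beta>0$.

These inequalities are also sufficient. Fix $\xi$, and let ${\cal C}\subset\mathbb R^3$ be the set of triples which majorize $(\|f\|_1^2,\|{\rm Re}f-m\|_0^2,\|{\rm Im}f\|_0^2)$ for some $f$ with $\ell(f)=\xi$. This set is convex. It is closed, because bounded sequences in ${\cal H}$ have weakly convergent subsequences and the three functionals are weakly lower semicontinuous. If $(I,\sigma_1^2,\sigma_2^2)\notin{\cal C}$, some linear form with nonnegative coefficients is strictly smaller at this point than its infimum on ${\cal C}$. Since ${\cal C}$ lies in the positive octant, this remains true when the coefficients are slightly increased. We may thus take them to be $(1,\alpha,\beta)$ with $\alpha,\beta>0$, and then (\ref{main1}) is violated.

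We conclude that {\em the allowed domain for the input (\ref{input}) is exactly the intersection of the ellipsoids (\ref{main1})}. Each of them is a rigorous bound, and requires only the integrals (\ref{centre}) of the data.

\subsection{Comparison with the standard bounds}

For an exact phase, $\sigma_2=0$, the function $f$ is even and analytic in $|{\rm Re}\,w|<\pi/2$. Values on $(t_1,t_{in})$ may then be included among the $\xi_j$. The same calculation on even functions gives (\ref{main1}) with
\begin{equation}
K=\frac{S(w+w')+S(w-w')}{\sinh\pi\nu},\qquad S(s)=\frac{\sinh\nu s}{\sin s},\qquad\cosh\pi\nu=\alpha ,
\end{equation}
which is the limit $\beta\to\infty$ of (\ref{kernel}). At $\alpha=0$ we have $f_*=0$, $\mu=0$ and
\begin{equation}
K=\frac{2\cos(w/2)\cos(w'/2)}{\cos w+\cos w'}=\frac{{\cal N}(w){\cal N}(w')}{1-zz'},
\end{equation}
where ${\cal N}=2(t_{in}/\Delta)^{1/4}k\cos(w/2)/(\sqrt{t_{in}}+k)$. This is (\ref{old}), with $g=f/{\cal N}$. The standard bound is thus the member of the family which gives zero weight to the data along the interval.

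The gain can be bounded without knowing the central values of the data. Take $\xi_j=f^{(j)}(w_0)$ and fix $\xi_0,\dots,\xi_{n-1}$. Let $V_n(\alpha)$ be the determinant of $G$ for $j\le n$ divided by that for $j<n$. The standard half-width of $\xi_n$ is $[I'V_n(0)]^{1/2}$, where $I'$ is $I$ minus the least value of $\|f\|_1^2$ with the fixed coefficients. Since ${\cal L}\ge\|f\|_1^2$, the new half-width is at most $[(I'+\alpha\sigma_1^2)V_n(\alpha)]^{1/2}$. The range of $c_n$ is therefore multiplied by a factor not exceeding
\begin{equation}\label{gain}
{\cal R}_n=\left[\Big(1+\frac{\alpha\sigma_1^2}{I'}\Big)\frac{V_n(\alpha)}{V_n(0)}\right]^{1/2},\qquad
V_n(0)=(n!)^2\,\frac{1+\cos w_0}{2\cos w_0}\Big(\frac{\tan w_0}2\Big)^{2n}.
\end{equation}

As an illustration take $t_1=0.3\ {\rm GeV}^2$ and $t_{in}=0.8\ {\rm GeV}^2$. Then $\cos2w_0=1/4$, $V_1(0)=0.1699$ and $V_2(0)=0.1019$. The matrix elements follow from
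\[
G_{ij}\sinh\pi\nu=S^{(i+j)}(2w_0)+(-1)^jS^{(i+j)}(0),\qquad S''=(\nu^2+1)S-2S'\cot s .
\]
These elementary expressions give Table 1. No optimization over $\nu$ was attempted.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\sigma_1/\sqrt{I'}$&$\nu$&$V_1\sinh\pi\nu$&$V_2\sinh\pi\nu$&${\cal R}_1$&${\cal R}_2$\\ \hline
$10^{-2}$&3&38.7&85.1&0.25&0.47\\
$10^{-3}$&4.5&254.7&1063&0.061&0.16\\
$10^{-4}$&6&1622&8230&0.015&0.044\\ \hline
\end{tabular}
\end{center}
\caption{The factors (\ref{gain}), rounded upwards, for $r_\pi^2$ (${\cal R}_1$) and for $c$ at fixed radius (${\cal R}_2$). They are relative to (\ref{old}) without interior points.}
\end{table}

We can also compare with the use of one timelike value at a time \cite{ACDI}, leaving out the spacelike input on both sides. Every point of $(t_1,t_{in})$ has $z>0.116$. By (\ref{floor}), the intersection of all the one-point ranges of $\xi_1$ has a half-width of at least $0.116\,(\sqrt I-\sqrt{I_0})\sqrt{V_1(0)}$, even for error-free values. For $\sigma_1=10^{-3}\sqrt I$, (\ref{main1}) gives at most $0.061\sqrt{IV_1(0)}$. This is smaller whenever $I_0<I/5$.

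These numbers are realistic for the QCD input of \cite{Capr}, where $Q^2=2\ {\rm GeV}^2$ and $I=0.00689\ {\rm GeV}^{-2}$. The weight is then below $1/(384\pi t)$ in GeV units, and the value $0.578$ found in \cite{ACDI} for the weight $1/t$, with a nearby threshold, indicates $I_0\approx5\times10^{-4}\ {\rm GeV}^{-2}$ or less. For even functions $\|f\|_0\le\|f\|_1$, so $\sigma_1\le10^{-3}\sqrt I$ is reached with errors of a few per mille on the modulus.

\subsection{Pointwise errors}

If the errors are given point by point, (\ref{main1}) is valid but need not be optimal. For convex error regions the optimum follows from a standard duality argument. Let $f(iy)\in{\cal K}(y)$, where the sets ${\cal K}(y)=\overline{{\cal K}(-y)}$ (the bar denoting conjugation) are compact, convex, measurable in $y$ and contained in disks $|\zeta|\le r(y)$ with $r\in L^2$.

For a linear combination $\ell$ of the $\ell_j$, split $\ell(e^{\tau w})=L_0(\tau)+e^{\pi\tau/2}L_1(\tau)$ with real $L_0,L_1\in L^2$, and put $\tilde L_0(y)=\int L_0e^{-i\tau y}d\tau$. If admissible functions exist, then
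\begin{equation}\label{dual}
\max\ell(f)=\inf_{L_0,L_1}\left\{\sqrt I\,\|L_1\|_{L^2}+\frac1{2\pi}\int\max_{\zeta\in{\cal K}(y)}{\rm Re}\,[\tilde L_0(y)\zeta]\,dy\right\}.
\end{equation}
Indeed, the pairs $(A,e^{\pi\tau/2}A)$ form a closed subspace of $L^2\oplus L^2$, and the splittings $(L_0,L_1)$ form a coset of its orthogonal complement. The constraints on the two sides define a convex, weakly compact subset of $L^2\oplus L^2$, whose support function is the expression in braces. The minimax theorem \cite{Sion} allows us to exchange the infimum over the coset with the maximum over this subset, which gives (\ref{dual}).

Bands for the phase and the modulus define an annular sector, which is not convex. It lies between two convex sets, obtained by replacing the inner arc by its tangent or by its chord, and these differ only at second order in the phase error. For narrow bands the problem can be solved explicitly, as we now show.

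\section{Optimal bounds for narrow error bands}

\subsection{Formulation of the problem}

Let $F_0$ be the true form factor. We assume that it has the phase $\delta$, that its modulus is continuous and positive on $[t_1,t_{in}]$, and that $f_0=\phi F_0/O\in{\cal H}$ has $\|f_0\|_1^2=I_0<I$. The errors are described by rectangles
\begin{equation}
E(t)=\{x+ix':\ a_-(t)\le x\le a_+(t),\ \ b_-(t)\le x'\le b_+(t)\},
\end{equation}
where the four functions are continuous on $[t_1,t_{in}]$, with $a_-<0<a_+$ and $b_-\le0\le b_+$. An exact phase corresponds to $b_\pm=0$.

We call $F=O_\eta Of/\phi$ admissible if $f\in{\cal H}$, $\|f\|_1^2\le I$ and
\begin{equation}\label{band}
F(t+i0)/F_0(t+i0)\in\exp[\varepsilon E(t)]\quad\mbox{almost everywhere on }(t_1,t_{in}).
\end{equation}
Here $\eta$ is the phase error below $t_1$. It is any measurable function supported in $(t_\pi,t_1)$ with $|\eta|\le b_0\varepsilon$, for a fixed $b_0\ge0$. We also require $c_0,\dots,c_{n-1}$ to be those of $F_0$, for some $n\ge1$. The case $n=1$ is the normalization alone, while for $n=2$ the radius is fixed as in \cite{Capr}.

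Let $\kappa(t)$ be the logarithmic capacity of $E(t)$. It is a continuous positive function. We use two classical facts \cite{Rans}. The capacity of a compact set is the limit of the $l$-th root of the least maximum modulus, on that set, of a monic polynomial of degree $l$. For a continuum it is also the leading coefficient of the conformal map from $|\zeta|>1$ onto the exterior of the set.

We put
\begin{equation}
\nu=\frac2\pi\ln\frac1\varepsilon,\qquad\chi(w)=\frac1{1+\cos w}.
\end{equation}
The function $\varepsilon e^{\nu w}$ has modulus $\varepsilon$ on the left side of the strip and modulus one on the right side. The function $\chi\in{\cal H}$ is positive on the imaginary axis, and $f_0(iy)/\chi(iy)$ is continuous and lies between two positive constants. Finally, we define the convex set
\begin{equation}
{\cal U}=\{u\in{\cal H}:\ |u(iy)|\le\kappa f_0(iy)\ \mbox{a.e.},\quad\|u\|_1^2\le I-I_0\}.
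\end{equation}

We shall prove the following statement. {\em For every $N\ge n$, the set of Taylor coefficients up to order $N$ of the functions
\begin{equation}\label{rescaled}
\frac\phi O\,\frac{F-F_0}{\varepsilon e^{\nu w}},\qquad F\ \mbox{admissible},
\end{equation}
converges as $\varepsilon\to0$, in the Hausdorff metric, to the set of Taylor coefficients of the functions $u\in{\cal U}$ vanishing to order at least $n$ at $w_0$.} Thus each error rectangle acts as a disk of the same capacity.

\subsection{Necessary conditions}\label{nec}

Take admissible functions along a sequence $\varepsilon\to0$, and put $u_\varepsilon=(f-f_0)/(\varepsilon e^{\nu w})$. Then $\|u_\varepsilon\|_1=\|f-f_0\|_1\le2\sqrt I$.

On $(t_1,t_{in})$ we have $O_\eta=e^{\varepsilon s_\varepsilon}$ with $s_\varepsilon$ real. By (\ref{omnes}), $|s_\varepsilon|\le C(1+|\ln(t-t_1)|)$, and the $s_\varepsilon$ are equicontinuous on compact subintervals. Here and below $C$ denotes constants independent of $\varepsilon$. Since $f/f_0=e^{-\varepsilon s_\varepsilon}F/F_0$ and $t-t_1=\Delta\tanh^2y$, condition (\ref{band}) gives $|u_\varepsilon(iy)|\le Cf_0(iy)(1+|y|^{-1/4})$ for small $\varepsilon$.

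The sequence $u_\varepsilon$ is therefore bounded in ${\cal H}$. Along a subsequence, $s_\varepsilon\to s$ locally uniformly, and $u_\varepsilon\to u$ weakly, hence locally uniformly in the open strip. Near $t=0$ we have $O_\eta=1+{\cal O}(\varepsilon)$, so (\ref{rescaled}) differs there from $u_\varepsilon$ by ${\cal O}(e^{-\nu{\rm Re}\,w})$. It has the same limit $u$, which consequently vanishes to order $n$ at $w_0$. It remains to show that $u\in{\cal U}$.

The difference $f-f_0$ is bounded in ${\cal H}$ and tends to zero at interior points, so it tends weakly to zero. Hence
\begin{equation}\label{pyth}
\|f\|_1^2=I_0+\|u_\varepsilon\|_1^2+o(1),
\end{equation}
and $\|u\|_1^2\le I-I_0$.

Now fix $y_0<0$ and a number $\Lambda>\kappa f_0(iy_0)$. The rectangle $f_0(iy_0)(E-s)$, taken at the corresponding $t$, has capacity $\kappa f_0(iy_0)$. There is thus a monic polynomial $P(x)=\sum_{j=0}^lP_jx^{l-j}$ with $|P|<\Lambda^l$ on it. By (\ref{band}), for $y$ near $y_0$ and small $\varepsilon$, the values $e^{i\nu y}u_\varepsilon(iy)$ are as close to this rectangle as we wish. Hence the function
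\begin{equation}
\Phi_\varepsilon=e^{-l\nu w}P(e^{\nu w}u_\varepsilon)=u_\varepsilon^l+\sum_{j=1}^lP_je^{-j\nu w}u_\varepsilon^{l-j}
\end{equation}
satisfies $|\Phi_\varepsilon|\le\Lambda^l$ on a fixed boundary interval $\Sigma$ around $iy_0$. On the rest of the boundary, $\ln|\Phi_\varepsilon|\le C+l|u_\varepsilon|$. In the open strip, $\Phi_\varepsilon\to u^l$.

As a polynomial in $u_\varepsilon$ with bounded analytic coefficients, $\Phi_\varepsilon$ belongs to the Smirnov class. Its logarithmic modulus is then majorized by the Poisson integral of its boundary values \cite{Dure}:
\begin{equation}
\ln|\Phi_\varepsilon(w)|\le l\,\omega_w(\Sigma)\ln\Lambda+\int_{\Sigma^c}(C+l|u_\varepsilon|)\,d\omega_w ,
\end{equation}
where $\omega_w$ is the harmonic measure. When $w$ tends to an interior point of $\Sigma$, the density of $\omega_w$ on $\Sigma^c$ tends to zero in $L^1$ and in $L^2$. The integral therefore tends to zero uniformly in $\varepsilon$. Taking first $\varepsilon\to0$ and then this limit, we find $|u|\le\Lambda$ almost everywhere on $\Sigma$. Since $y_0$ and $\Lambda$ are arbitrary and $\kappa f_0$ is continuous, $u\in{\cal U}$.

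\subsection{Functions which saturate the bounds}\label{suf}

We now show that every $u\in{\cal U}$ is approached by admissible functions, with $\eta=0$. The idea is that on the left side of the strip $e^{\nu w}u$ runs rapidly around a circle. Adding non-positive powers of $e^{\nu w}$ deforms this circle into the error rectangle, and has almost no effect on the right side.

We first replace $u$ by the smoother function
\begin{equation}\label{regular}
\theta_0\,\frac w{w+q}\,e^{qw^2}\,u\big(q'+(1-4q'/\pi)w\big),
\end{equation}
choosing successively $\theta_0<1$ close to one, $q>0$ small and $q'>0$ small. These functions approximate $u$ locally uniformly, and they lie in $\theta\,{\cal U}$ for some $\theta<1$. For the norm this follows from the continuity of the $L^2$ norm on vertical lines. For the pointwise bound we use the Poisson formula. It shows that $u$ is bounded for ${\rm Re}\,w\le\pi/4$, and that $|u(q'+iy)|\le\kappa f_0(iy)+o(1)$ on bounded sets of $y$ as $q'\to0$. For large $|y|$ the Gaussian factor is much smaller than $\kappa f_0$.

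Let then $u$ be of the form (\ref{regular}). The function $v(y)=u(iy)/\chi(iy)$ is of Schwartz class and vanishes at $y=0$. Let $\tilde E(y)=(f_0/\chi)E$ for $y<0$, and let $\tilde E(-y)$ be its complex conjugate. Then $|v|\le\theta\,{\rm cap}\,\tilde E$. Fix $\theta<\theta_1<\theta_2<1$. We claim that there are finitely many Schwartz functions $h_j$, with $h_j(-y)=\overline{h_j(y)}$, such that
\begin{equation}\label{curve}
v(y)\zeta+\sum_{j\ge0}h_j(y)\zeta^{-j}\in\theta_1\tilde E(y)\qquad\mbox{for all }y\mbox{ and all }|\zeta|=1 .
\end{equation}

Such curves exist locally in $y$, as we see in three cases.
\begin{enumerate}
\item Near $y=0$ and for large $|y|$, take $v\zeta+\bar v\zeta^{-1}$. It is real and small, while all the rectangles contain a fixed real interval around zero.
\item If $\tilde E(y_0)$ is a real segment, its length is four times its capacity. Take $v\zeta+\bar v\zeta^{-1}$ plus the midpoint of $\theta_1\tilde E(y_0)$. This also works near $y_0$, since each rectangle contains its projection on the real axis.
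\item If $\tilde E(y_0)$ has interior points, the exterior conformal map of $\theta_1\tilde E(y_0)$ is continuous on $|\zeta|=1$ and contains no power of $\zeta$ higher than the first. Its Fej\'er means take values in this rectangle by convexity, and their leading coefficients tend to $\theta_1{\rm cap}\,\tilde E(y_0)>|v(y_0)|$. Contracting such a mean towards the centre and rotating $\zeta$, we get a curve in the interior with leading coefficient $v(y_0)$. Near $y_0$ it stays inside when this coefficient is replaced by $v(y)$.
\end{enumerate}
We combine finitely many of these curves on $y\le0$ by a smooth partition of unity, using only the first near $y=0$ and $y=-\infty$, and extend to $y>0$ by conjugation. Convexity gives (\ref{curve}).

Next we put $\zeta=e^{i\nu y}$ and make the added terms analytic. Write
\[
\sum_jh_j(y)e^{-ij\nu y}=\int H_\nu(\tau)e^{i\tau y}d\tau .
\]
The real function $H_\nu$ is a finite sum of fixed integrable functions shifted to the left by $j\nu$. It is therefore bounded in $L^1$, and $\int_{\nu/2}^\infty|H_\nu|\,d\tau\to0$. Define
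\begin{equation}
W_\nu(w)=\int_{-\infty}^{\nu/2}H_\nu e^{\tau w}d\tau-\int_{\nu/2}^\infty H_\nu e^{-\tau w}d\tau .
\end{equation}
This function is analytic and of real type in the strip, with $|W_\nu|\le Ce^{\nu{\rm Re}\,w/2}$. On the imaginary axis it differs from $\sum_jh_je^{-ij\nu y}$ by $-2\int_{\nu/2}^\infty H_\nu\cos\tau y\,d\tau$, which is {\em real} and uniformly small. Consequently the function
\begin{equation}\label{trial}
f=f_0+\varepsilon e^{\nu w}u+\varepsilon\chi W_\nu\in{\cal H}
\end{equation}
satisfies, for small $\varepsilon$,
\begin{equation}\label{inner}
f/f_0\in1+\varepsilon\theta_2E(t)\quad\mbox{on the upper edge of }(t_1,t_{in}).
\end{equation}
This implies (\ref{band}), because for bounded $x$
\[
\ln|1+\varepsilon x|=\varepsilon\,{\rm Re}\,x+{\cal O}(\varepsilon^2),\qquad\arg(1+\varepsilon x)=\varepsilon\,{\rm Im}\,x\,[1+{\cal O}(\varepsilon)].
\]
Moreover $u_\varepsilon=u+\chi e^{-\nu w}W_\nu$ tends to $u$ locally uniformly and in the norm $\|\cdot\|_1$. By (\ref{pyth}), $\|f\|_1^2<I$ for small $\varepsilon$.

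Finally we impose exactly the conditions on $c_0,\dots,c_{n-1}$. Let $u\in{\cal U}$ vanish to order $n$ at $w_0$. The set ${\cal U}$ contains $\chi P(e^w)$ for all small real polynomials $P$ of degree below $n$. By convexity it contains $n+1$ functions, as close to $u$ as we wish, whose first $n$ Taylor coefficients at $w_0$ are the vertices of a simplex with the origin in its interior. This property survives the approximations (\ref{regular}) and (\ref{trial}). A convex combination of the resulting $n+1$ functions $f$ then has the first $n$ coefficients of $f_0$. It is admissible, since (\ref{inner}) and $\|f\|_1^2\le I$ are convex conditions.

Together with subsection \ref{nec} and the compactness of the limiting set of coefficients, this proves the convergence of (\ref{rescaled}).

\subsection{Allowed ranges of the Taylor coefficients}

The harmonic measure of the two edges of the cut $t\ge t_1$, seen from $t=0$, has the density $p(t)=\sqrt{t_1}/(\pi t\sqrt{t-t_1})$. We define
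\begin{equation}
\gamma=\int_{t_1}^{t_{in}}p\,dt=1-\frac{2w_0}\pi,\qquad
\lambda=\frac2\pi\Big|\frac{dw}{dt}\Big|_{t=0}=\frac{\sqrt\Delta}{\pi t_{in}\sqrt{t_1}} .
\end{equation}
A function of ${\cal U}$ vanishing to order $n$ at $w_0$ is $z_1^nu_1$ with $u_1\in{\cal U}$, where
\[
z_1=\frac{\sqrt{t_1}-\sqrt{t_1-t}}{\sqrt{t_1}+\sqrt{t_1-t}}=\frac t{4t_1}+\dots
\]
The logarithm of $|u_1/\phi|$ at $t=0$ is at most $\int p\ln|u_1/\phi|\,dt$, with equality for outer functions. Below $t_{in}$ we have $|u_1/\phi|\le\kappa|F_0/O|$. Above $t_{in}$, Jensen's inequality shows that the integral is largest when $\rho|u_1/\phi|^2=\pi(I-I_0)p/(1-\gamma)$. Both optima are attained by one outer function of ${\cal U}$, as in the classical problem of Szeg\H{o} (see also \cite{Akop}). The coefficient of $t^n$ in $Ou/\phi$ therefore fills the interval $[-C_n,C_n]$, with
\begin{equation}\label{Cn}
C_n=\frac{O(0)}{(4t_1)^n}\exp\left\{\int_{t_1}^{t_{in}}p\ln\frac{\kappa|F_0|}{|O|}\,dt+\frac12\int_{t_{in}}^\infty p\ln\frac{\pi(I-I_0)\,p}{(1-\gamma)\rho}\,dt\right\}.
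\end{equation}

To return to $F$ we multiply by $\varepsilon e^{\nu w}$. The coefficient of $t^j$ in this factor is $\varepsilon^\gamma(\lambda\ln\varepsilon)^j/j!$, up to lower powers of $\ln\varepsilon$. Hence, for every $N\ge n$, the supremum and the infimum of $c_N-c_N(F_0)$ over the admissible functions are
\begin{equation}\label{main2}
\boxed{\;\pm\,[1+o(1)]\;C_n\,\varepsilon^\gamma\,\frac{[\lambda\ln(1/\varepsilon)]^{N-n}}{(N-n)!}\;}
\end{equation}
For $n=2$, the ranges of $c$ and $d$ have half-widths asymptotic to $C_2\varepsilon^\gamma$ and $\lambda C_2\varepsilon^\gamma\ln(1/\varepsilon)$. For the interval of Table 1, $\gamma=0.580$ and $\lambda=0.514\ {\rm GeV}^{-2}$.

The ranges tend to zero although no smoothness is required of the errors, whereas those of subsection \ref{standard} do not. They cannot be reduced by any method using the same input. For $\eta=0$ the ellipsoid (\ref{main1}) already has the optimal order: with $\alpha=\beta=\varepsilon^{-2}$ its kernel is $\varepsilon^2e^{\nu(w+w')}/\sin(w+w')$, and its right-hand side is bounded.

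The exponent $\gamma$ is the harmonic measure expected from the two-constants theorem. The new information lies in the constant. Since capacity is invariant under translations, the position of $F_0$ inside the bands drops out at leading order. So does the phase error below $t_1$. Since it is invariant under rotations, phase errors in radians and relative errors of the modulus enter symmetrically.

A segment of length $L$ has capacity $L/4$, half that of the circumscribed disk. The same factor is familiar from Chebyshev polynomials on an interval \cite{Wido}. A square of side $L$ has capacity $\Gamma(1/4)^2L/(4\pi^{3/2})\approx0.590\,L$ \cite{PoSz}. When the two errors are equal, treating the phase as exact therefore underestimates all the ranges by the factor $(2.36)^\gamma$, which is $1.65$ in our example.

\subsection{The modulus above $t_{in}$ and the role of zeros}

Whether $F$ has complex zeros is an important question for precision fits \cite{Leut,RuSa,LeSt}. We can measure its effect when (\ref{L2}) is replaced by a pointwise band of fixed relative width. Let $F_0$ be free of zeros and take $\eta=0$. Write $F=F_0X$, with $X$ bounded, analytic and of real type in the strip, and fix $c_0,\dots,c_{n-1}$ as before. For $a_0>0$ we compare two classes:
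\begin{itemize}
\item[(a)] (\ref{band}) holds, $|X|\le e^{a_0}$ above $t_{in}$, and zeros are allowed;
\item[(b)] $1/X$ is also bounded, the analytic logarithm $\ln X$ lies in $\varepsilon E(t)$ on $(t_1,t_{in})$, and $e^{-a_0}\le|X|\le e^{a_0}$ above $t_{in}$.
\end{itemize}
For small $\varepsilon$ the maximum principle extends the bounds on $|X|$ to the whole strip. We introduce, respectively,
\begin{equation}
\begin{split}
{\rm (a)}\quad&Z=\frac{(e^{2a_0}-1)(X-1)}{e^{2a_0}-X},\qquad r_0=2\sinh a_0,\\
{\rm (b)}\quad&Z=r_0\tan\frac{\ln X}{r_0},\qquad r_0=\frac{4a_0}\pi .
\end{split}
\end{equation}
In both cases the bounds on $|X|$ become $|Z|\le r_0$. The map is real for real $X$ near one, and $Z=X-1+{\cal O}(|X-1|^2)$. The band condition thus puts $Z$ within ${\cal O}(\varepsilon^2)$ of $\varepsilon E$, and is implied by $Z\in\varepsilon\theta_2E$.

The previous proof now applies to $f_0=\chi$ and $f=\chi(1+Z)$, with the norm condition in ${\cal U}$ replaced by $|u|\le r_0|\chi|$ on the right side. This bound passes to the limit in subsection \ref{nec} by the three-lines theorem for $u_\varepsilon/\chi$. In subsection \ref{suf} it is preserved by (\ref{regular}), by the same Poisson argument, and by (\ref{trial}), because $\varepsilon W_\nu$ is uniformly small. The extremal $u_1/\chi$ is the outer function with moduli $\kappa$ and $r_0$ on the two sides. Hence (\ref{main2}) holds in both classes, with
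\begin{equation}
C_n=(4t_1)^{-n}\,r_0^{1-\gamma}\exp\int_{t_1}^{t_{in}}p\ln\kappa\,dt .
\end{equation}

The class with a two-sided band above $t_{in}$ and arbitrary zeros lies between (b) and (a). As $\varepsilon\to0$, excluding zeros therefore narrows the ranges by at most the factor
\begin{equation}
\Big(\frac{\pi\sinh a_0}{2a_0}\Big)^{1-\gamma}.
\end{equation}
For the interval of Table 1 and $a_0\le0.1$ this is below $1.21$. There is no conflict with the larger effect found in the low energy fits of \cite{LeSt}, where no such band is imposed at high energies.

\section{Conclusions}

We have included in the dispersive bounds on the pion form factor its error-affected values along an interval of the cut, a problem left open in \cite{Capr}, and we have allowed the phase to be uncertain as well.

For mean square errors, the exact domain of the Taylor coefficients is the intersection of the ellipsoids (\ref{main1}). The inequalities used so far are limiting members of this family, and Table 1 gives guaranteed reductions at finite errors. For convex pointwise errors the optimum is given by (\ref{dual}). For narrow bands we obtained the sharp law (\ref{main2}), in which the errors appear only through the capacity of the error rectangle. With a band for the modulus above the inelastic threshold, the same analysis limits the gain from excluding zeros.

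The results of Section 4 are asymptotic, and we have not estimated the remainder at a given $\varepsilon$. At finite errors the rigorous bounds are (\ref{main1}) and (\ref{dual}). The errors were treated as strict bounds rather than as statistical distributions. New numerical intervals for $r_\pi^2$, $c$ and $d$ require the evaluation of the integrals (\ref{centre}) on a consistent set of data, which has not been done here.

\end{document}
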